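# Karlin random sup-measures without independence: an exact criterion and the sharp mixing rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durieu and Wang found the limiting extremes of $X_i=\varepsilon_{Y_i}$ when the labels $Y_i$ are i.i.d. with regularly varying frequencies and the $\varepsilon_\ell$ are heavy-tailed. We give a necessary and sufficient condition for their limit, valid for every stationary strongly mixing label sequence, every max-domain of attraction and every $\beta\in[0,1]$. For $\phi$-mixing labels we classify all possible limits. For strongly mixing labels we find the exact mixing rate under which regular variation of the mean number of labels suffices. We also extend the later signal-dominance theorem for multiplicative noise to dependent labels.

## 1. Setting and previous results

Let $Y=(Y_i)_{i\in\mathbb Z}$ be a strictly stationary sequence of labels in a countable set. Let $(\varepsilon_\ell)$ be i.i.d. with distribution function $F$, independent of $Y$. Put
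$$X_i=\varepsilon_{Y_i},\qquad p_\ell=\mathbb P(Y_0=\ell),\qquad \nu(x)=\#\{\ell:p_\ell\ge 1/x\}.$$
The mixing coefficients are
$$\alpha(g)=\sup|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|,\qquad \phi(g)=\sup|\mathbb P(B\mid A)-\mathbb P(B)|,$$
with suprema over $A\in\sigma(Y_i:i\le0)$ of positive probability and $B\in\sigma(Y_i:i\ge g)$. The sequence is *strongly mixing* if $\alpha(g)\to0$, and *$\phi$-mixing* if $\phi(g)\to0$. Note that $\alpha\le\phi$.

For finite $I\subset\mathbb Z$ write
$$Y(I)=\{Y_i:i\in I\},\quad K(I)=\#Y(I),\quad K_n=K([1,n]),\quad \Phi(n)=\mathbb EK_n.$$
The increments $\Phi(n+1)-\Phi(n)=\mathbb P(Y_0\notin Y([-n,-1]))$ are nonincreasing and at most $1$. So $\Phi$ is concave, and it is strictly increasing if it is unbounded.

**Locations.** Let $\mathcal K$ be the compact space of nonempty closed subsets of $[0,1]$ with the Hausdorff metric. Put $R_{n,\ell}=\{i/n:1\le i\le n,\ Y_i=\ell\}$.

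For $0<\beta\le1$, let $\mu_\beta$ be the law of $\{U_1,\dots,U_Q\}$, where the $U_j$ are i.i.d. uniform and $Q$ is independent of them with $\mathbb Ez^Q=1-(1-z)^\beta$. Let $\mu_0=\delta_{[0,1]}$. For a finite union of intervals $A$ with Lebesgue measure $|A|>0$,
$$\mu_\beta\{R:R\cap A\neq\emptyset\}=|A|^\beta .$$

**Values.** Write $F\in D(G)$ if $F^t(c(t)x+d(t))\to G(x)$ as $t\to\infty$, with $c(t)>0$ and $G$ nondegenerate. Then $G$ is an extreme value law, and $\tau=-\log G$ maps $J=\{0<G<1\}=(x_-,x_+)$ continuously onto $(0,\infty)$. Define $\lambda$ on $(x_-,\infty]$ by $\lambda(x,\infty]=\tau(x)$.

Given positive $a_n\to\infty$, put $c_n=c(a_n)$, $d_n=d(a_n)$ and
$$\eta_n=\frac1{a_n}\sum_{\ell\in Y([1,n])}\delta_{R_{n,\ell}},\qquad 
\xi_n=\sum_{\ell\in Y([1,n])}\delta_{((\varepsilon_\ell-d_n)/c_n,\,R_{n,\ell})},\qquad 
M_n(A)=\max_{1\le i\le n,\ i/n\in A}\frac{X_i-d_n}{c_n}.$$
We view $\xi_n$ on $(x_-,\infty]\times\mathcal K$. Let $\xi$ be a Poisson process with intensity $\lambda\otimes\mu_\beta$. The *Karlin random sup-measure* is defined on open sets by
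$$\mathcal M_{G,\beta}(A)=\sup\{x:(x,R)\in\xi,\ R\cap A\ne\emptyset\}.$$

**Previous results.**

- The source paper [1, Theorems 4.1 and 4.2] proves $\xi_n\Rightarrow\xi$ and $M_n\Rightarrow\mathcal M_{G,\beta}$ with $a_n=\Gamma(1-\beta)\nu(n)$. It assumes i.i.d. labels, $\nu$ regularly varying of index $\beta\in(0,1)$, and $1-F(x)\sim cx^{-\kappa}$. It remarks that regularly varying tails also work.
- The strongest later extension I know is by Durieu and Wang [2]. It treats $\varepsilon_{Y_i}Z_i$ with i.i.d. noise $Z_i$, also in a Poissonized form on general spaces. There are three regimes, and Karlin clusters persist in the "signal-dominance" regime. The labels remain i.i.d.
- Wang [3] obtains related sup-measures from aggregated models. Franke and Saigo [4] treat $\varepsilon_{Y_i}$ when $Y$ is a random walk.
- For i.i.d. labels and $0<\beta<1$, $\nu$ is regularly varying of index $\beta$ if and only if $\Phi$ is. In that case $K_n\sim\Phi(n)\sim\Gamma(1-\beta)\nu(n)$ a.s., and the proportion of observed labels seen exactly once tends to $\beta$ [5, 6].

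This account is from memory. I know of no earlier version of the theorem of [1] for dependent stationary labels, and of no converse to it.

## 2. New results

**Theorem 1 (exact criterion).** Let $Y$ be strongly mixing, $F\in D(G)$, $a_n\to\infty$ and $\beta\in[0,1]$. The following are equivalent.

- (a) $K_n/a_n\to1$ in probability, and $(a_n)$ is regularly varying of index $\beta$.
- (b) $\eta_n\to\mu_\beta$ weakly, in probability.
- (c) $\xi_n\Rightarrow\xi$.
- (d) $M_n\Rightarrow\mathcal M_{G,\beta}$ in the sup-vague topology.

Thus a law of large numbers for the single statistic $K_n$ determines the whole cluster structure. No mixing rate, anti-clustering condition or assumption on $(p_\ell)$ is needed. The theorems of [1] are special cases of (a)⇒(c),(d). Mixing cannot be weakened to ergodicity (Section 8).

**Theorem 2 (all limits under $\phi$-mixing).** Let $Y$ be $\phi$-mixing, at any rate, with infinitely many $p_\ell>0$. Let $F$ be arbitrary. Then $K_n/\Phi(n)\to1$ in $L^1$, and the following are equivalent.

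- (i) For some constants $c_n>0$ and $d_n$, $M_n$ converges in law to a random sup-measure $M$ with $M([0,1])$ real-valued and nondegenerate.
- (ii) $F$ lies in a max-domain of attraction and $\Phi$ is regularly varying.

In that case the index $\beta$ of $\Phi$ lies in $[0,1]$, $M\overset d=\mathcal M_{G,\beta}$ for an extreme value law $G$, and (a)–(d) hold with $a_n=\Phi(n)$.

In particular, for i.i.d. labels the assumption of [1] on $\nu$ is necessary for its conclusion.

**Theorem 3 (sharp mixing rate).** Let $0<\beta<1$ and $F\in D(G)$.

1. Suppose $\Phi$ is regularly varying of index $\beta$, and put $\Psi(x)=\min\{n:\Phi(n)\ge x\}$. If
$$\alpha(m)=o\big(m/\Psi(m)\big),\tag{R}$$
then (a)–(d) hold with $a_n=\Phi(n)$. When $\Phi(n)\sim cn^\beta$, condition (R) reads $\alpha(m)=o(m^{-(1-\beta)/\beta})$.
2. The $o$ cannot be replaced by $O$. There is a stationary Markov chain with
$$p_\ell=\frac{\ell^{-1/\beta}}{\zeta(1/\beta)},\qquad \Phi(n)\sim\Gamma(1-\beta)\nu(n),\qquad \alpha(m)=O(m^{-(1-\beta)/\beta}),$$
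for which (a)–(d) fail for every choice of $a_n$.

With noise, each repetition of a label receives a new noise variable, so multiplicities matter. One more statistic controls them. Let $H_n$ be the number of labels occurring exactly once in $[1,n]$.

**Theorem 4 (multiplicities and noise).** Let $Y$ be strongly mixing and satisfy (a) with $0<\beta<1$. Suppose $H_n/a_n\to\beta$ in probability.

1. For every partition of $[0,1]$ into intervals $C_1,\dots,C_d$ and all integers $k_j\ge0$, the $\eta_n$-mass of $\{R:\#(R\cap C_j)=k_j\ \forall j\}$ converges in probability to its $\mu_\beta$-mass.
2. Suppose also that $\nu(n)=O(a_n)$, that $\varepsilon_\ell\ge0$, and that $1-F$ is regularly varying of index $-\kappa<0$. Choose $c_n$ with $a_n(1-F(c_n))\to1$. Let $Z_i\ge0$ be i.i.d., independent of $(Y,\varepsilon)$, with $\mathbb EZ_1^q<\infty$ for some $q>\kappa/\beta$. Then, as nonnegative sup-measures,
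$$\frac1{c_n}\max_{i/n\in\,\cdot}\varepsilon_{Y_i}Z_i\ \Rightarrow\ \sup_{\ell\ge1}\Gamma_\ell^{-1/\kappa}\max_{j\le Q_\ell}Z_{\ell j}\mathbf 1\{U_{\ell j}\in\cdot\}.$$
Here the $\Gamma_\ell$ are standard Poisson arrival times and $Q_\ell,Z_{\ell j},U_{\ell j}$ are copies of $Q,Z_1,U_1$, all independent.

The hypotheses on the labels hold automatically in the i.i.d. Karlin model, where part 2 gives the signal-dominance limit of [2]. I do not treat the boundary cases, the other two regimes or the general spaces of [2].

## 3. Tools and decoupling

We use standard regular variation theory [7] and two further facts.

- **Sup-measures** [8]. Convergence of finite-dimensional laws on relatively open intervals implies convergence in law. For compact $A$, the map $m\mapsto m(A)$ is continuous at each $m$ with $m(A^\circ)=m(A)$, the interior being relative to $[0,1]$.
- **Efron–Stein inequality** [9]. If $W$ is a square-integrable function of independent variables and $W_j$ does not depend on the $j$th one, then $\operatorname{Var}W\le\sum_j\mathbb E(W-W_j)^2$.

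Reducing maxima to counts of distinct labels is an idea from [1, 4]. Blocking goes back to Bernstein, and in extreme value theory to Loynes and Leadbetter.

Strong mixing does not in general allow blocks of labels to be coupled with independent blocks. The next lemma shows that Laplace transforms of label counts decouple nevertheless.

**Lemma 5.** Let $I_1,\dots,I_k$ be finite integer intervals at mutual distance at least $g$. Let $V_j$ be a finite set of labels determined by $(Y_i)_{i\in I_j}$. Let $V_1^*,\dots,V_k^*$ be independent with $V_j^*\overset d=V_j$. Then for $s\ge0$,
$$\big|\mathbb Ee^{-s\#\bigcup V_j}-\mathbb Ee^{-s\#\bigcup V_j^*}\big|\le k\alpha(g).$$

*Proof.* For a fixed set $S$ of labels, applying the definition of $\alpha$ repeatedly gives
$$\Big|\mathbb P(V_j\cap S=\emptyset\ \forall j)-\prod_j\mathbb P(V_j\cap S=\emptyset)\Big|\le k\alpha(g).$$
Now integrate over a random $S$ containing each label independently with probability $1-e^{-s}$. Such an $S$ misses a given finite set $V$ with probability $e^{-s\#V}$. ∎

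When $V_j=Y(I_j)$, write $K^*=\#\bigcup V_j^*$. By stationarity, its law depends only on the lengths of the intervals.

**Lemma 6.** Let $I$ be the union of $k$ disjoint finite integer intervals, possibly adjacent. For all $s\ge0$ and $g\ge1$,
$$|\mathbb Ee^{-sK(I)}-\mathbb Ee^{-sK^*}|\le k(2sg+\alpha(g)),\tag{1}$$
$$|\mathbb Ee^{-sK(I)}-\mathbb Ee^{-sK_{\#I}}|\le 2k(2sg+\alpha(g)).\tag{2}$$

*Proof.* Delete the last $g$ points of each interval, or the whole interval if it is shorter. This changes each of $K(I)$ and $K^*$ by at most $kg$. Lemma 5 applies to what remains and gives (1). For (2), apply (1) also to $[1,\#I]$, cut into intervals of the same lengths. ∎

Let $D_j=\#(V_j^*\setminus\bigcup_{i\ne j}V_i^*)$. Then $K^*-D_j$ does not depend on $V_j^*$. As for the self-bounding functions of [9], we get, for any function $\psi$,
$$\sum_jD_j\le K^*,\qquad \operatorname{Var}\psi(K^*)\le\sum_j\mathbb E\big(\psi(K^*)-\psi(K^*-D_j)\big)^2.\tag{3}$$

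**Lemma 7.** If $K_n/\Phi(n)$ is uniformly integrable and $\operatorname{Var}e^{-K_n/\Phi(n)}\to0$, then $K_n/\Phi(n)\to1$ in $L^1$.

*Proof.* The sequence is tight. Every subsequential limit in law is constant by the variance condition, and has mean $1$ by uniform integrability. This gives convergence in probability, hence in $L^1$. ∎

## 4. Proof of Theorem 1

Write $I_n(A)=\{1\le i\le n:i/n\in A\}$.

**(a)⇒(b).** Let $A$ be a finite union of intervals with $|A|>0$. Since $\#I_n(A)\sim n|A|$, (a) gives $K_{\#I_n(A)}/a_n\to|A|^\beta$ in probability. Apply (2) with $s/a_n$ in place of $s$, and let $n\to\infty$ and then $g\to\infty$. The Laplace transform of $K(I_n(A))/a_n$ tends to $e^{-s|A|^\beta}$, so
$$\eta_n\{R:R\cap A\ne\emptyset\}=\frac{K(I_n(A))}{a_n}\longrightarrow|A|^\beta\quad\text{in probability.}\tag{4}$$

Partition $[0,1]$ into $k$ equal cells, and call the collection of cells met by $R$ its *pattern*. By (4) and inclusion–exclusion, the $\eta_n$-mass of each pattern converges in probability to its $\mu_\beta$-mass. Sets with the same pattern are within Hausdorff distance $1/k$. Continuous functions on $\mathcal K$ are uniformly continuous, so (b) follows on letting $k\to\infty$.

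**(b)⇒(c).** The measures $\lambda_n=a_n\mathbb P((\varepsilon_\ell-d_n)/c_n\in\cdot)$ converge vaguely to $\lambda$ on $(x_-,\infty]$. For continuous $f\ge0$ with compact support, put
$$h_n(R)=\int(1-e^{-f(x,R)})\,\lambda_n(dx),$$
and define $h$ likewise from $\lambda$. The $h_n$ are uniformly bounded and equicontinuous, and converge pointwise to $h$. Hence they converge uniformly, and
$$\mathbb E[e^{-\xi_n(f)}\mid Y]=\prod_{\ell\in Y([1,n])}\Big(1-\frac{h_n(R_{n,\ell})}{a_n}\Big)=e^{-\eta_n(h)+o_P(1)}\longrightarrow e^{-\mu_\beta(h)}$$
in probability. The limit is the Laplace functional of $\xi$. Taking expectations proves (c).

**(c)⇒(d).** For open intervals $A_j$ and $x_j\in J$, the event $\{M_n(A_j)\le x_j,\ j\le d\}$ says that $\xi_n$ has no point in
$$\bigcup_j\,(x_j,\infty]\times\{R:R\cap A_j\neq\emptyset\}.$$
This set is relatively compact. Its boundary is $\lambda\otimes\mu_\beta$-null, because $\lambda$ has no atoms and $A_j$ and $\overline{A_j}$ have the same hitting probability. So the finite-dimensional laws converge.

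**(d)⇒(a).** Let $A$ be a finite union of nondegenerate closed intervals. The variables $\mathcal M_{G,\beta}(A^\circ)\le\mathcal M_{G,\beta}(A)$ both have distribution function $G^{|A|^\beta}$, so they are a.s. equal. Hence for $x\in J$,
$$\mathbb E\,F(c_nx+d_n)^{K(I_n(A))}\to e^{-\tau(x)|A|^\beta}.$$
Now $F(c_nx+d_n)=\exp(-(\tau(x)+o(1))/a_n)$. Also $\sup_{y\ge0}|e^{-s_ny}-e^{-sy}|\to0$ whenever $s_n\to s>0$. Since $\tau(J)=(0,\infty)$, we recover (4).

Taking $A=[0,1]$ gives $K_n/a_n\to1$. Taking $A=[0,t]$ then gives $a_{\lfloor nt\rfloor}/a_n\to t^\beta$ for $0<t\le1$. Finally $a_{n+1}/a_n\to1$, because $0\le K_{n+1}-K_n\le1$. So $(a_n)$ is regularly varying of index $\beta$. ∎

Mixing was used only in (a)⇒(b).

## 5. Proof of Theorem 2

Mixing implies ergodicity, so every label with $p_\ell>0$ eventually appears and $\Phi(n)\to\infty$. The next lemma is a stopping-time argument of Hoffmann-Jørgensen type.

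**Lemma 8.** There is a constant $C$ such that, for every finite integer interval $I$ and every set of labels $B$, the variable $D=\#(Y(I)\setminus B)$ satisfies
$$\mathbb ED^2\le C\big((\mathbb ED)^2+\mathbb ED\big).$$

*Proof.* Choose $g_0$ with $\phi(g_0)\le1/4$. Put $m=\mathbb ED$ and $w=\lceil4m\rceil+g_0$. For an integer $x\ge1$, let $T$ be the time in $I$ at which the $x$th distinct label outside $B$ appears.

On $\{T=t\}$, the event $D\ge x+w$ requires more than $4m$ distinct labels outside $B$ in $I\cap[t+g_0,\infty)$. This has probability at most $1/4$ by Markov's inequality, hence conditional probability at most $1/2$ given $T=t$. Summing over $t$ gives $\mathbb P(D\ge x+w)\le\frac12\mathbb P(D\ge x)$. Therefore
$$\mathbb ED^2\le2\sum_{x\ge1}\sum_{y\ge0}\mathbb P(D\ge x+y)\le4w\sum_{x\ge1}\mathbb P(D\ge x)=4wm.\qquad∎$$

**The law of large numbers.** Write $\Phi=\Phi(n)$. Lemma 8 with $B=\emptyset$ shows that $K_n/\Phi$ is bounded in $L^2$.

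Fix $k\ge2$. Let $V_1^*,\dots,V_k^*$ be independent copies of $Y([1,\lfloor n/k\rfloor])$, and put $h_\ell=\mathbb P(\ell\in V_1^*)$. Let $B=\bigcup_{j<k}V_j^*$ and
$$m(B)=\mathbb E[D_k\mid B]=\sum_\ell h_\ell\mathbf 1\{\ell\notin B\}.$$
By the arithmetic–geometric mean inequality, for $h\in[0,1]$,
$$1-(1-h)^k=h\sum_{j=0}^{k-1}(1-h)^j\ge kh(1-h)^{(k-1)/2}.$$
Minkowski's inequality therefore gives
$$\|m(B)\|_2\le\sum_\ell h_\ell(1-h_\ell)^{(k-1)/2}\le\mathbb EK^*/k.$$
By (3), and Lemma 8 applied conditionally on $B$,
$$\operatorname{Var}K^*\le k\,\mathbb ED_k^2\le C\big((\mathbb EK^*)^2/k+\mathbb EK^*\big).$$

Convexity gives $|e^{-y}-e^{-u}|\le|y-u|/\max(1,u)$ for $y,u\ge0$. Taking $u=\mathbb EK^*/\Phi$, we get
$$\operatorname{Var}e^{-K^*/\Phi}\le\frac{\operatorname{Var}K^*}{\max(\Phi,\mathbb EK^*)^2}\le C\Big(\frac1k+\frac1\Phi\Big).$$
Apply (1) with $s=1/\Phi$ and $s=2/\Phi$, noting that fewer than $k$ points of $[1,n]$ are left over. Letting $n\to\infty$ and then $g\to\infty$ gives $\limsup_n\operatorname{Var}e^{-K_n/\Phi}\le C/k$. Since $k$ is arbitrary, Lemma 7 applies.

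**(ii)⇒(i).** The index of the increasing concave function $\Phi$ lies in $[0,1]$. Apply Theorem 1 with $a_n=\Phi(n)$.

**(i)⇒(ii).** We have $\sup_{0\le v\le1}|v^y-v|\to0$ as $y\to1$. So the law of large numbers gives, for $0<t\le1$,
$$\mathbb P(M_n([0,t])\le x)=F(c_nx+d_n)^{\Phi(\lfloor nt\rfloor)}+o(1).\tag{5}$$
Let $G$ be the distribution function of $M([0,1])$. Since $m\mapsto m([0,1])$ is continuous, $F(c_nx+d_n)^{\Phi(n)}\to G(x)$ at continuity points. Put $n(u)=\min\{n:\Phi(n)\ge u\}$. Then $\Phi(n(u))\sim u$, so $F\in D(G)$ with $c(u)=c_{n(u)}$ and $d(u)=d_{n(u)}$. Moreover $c(\Phi(n))=c_n$ and $d(\Phi(n))=d_n$.

By monotonicity, $M([0,t))=M([0,t])$ a.s. for all but countably many $t\in(0,1)$. For such $t$, choose $x\in J$ at which the law of $M([0,t])$ has no atom. Then (5) shows that $\Phi(\lfloor nt\rfloor)/\Phi(n)$ converges. By concavity the limit lies in $[t,1]$.

Convergence to a positive limit for a set of $t$ of positive measure implies regular variation [7, Theorem 1.4.1]. This proves (ii), and Theorem 1 identifies $M$. ∎

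## 6. Proof of Theorem 3

**Lemma 9.** Let $I$ be a union of at most $k$ integer intervals, each with at most $r$ points, at mutual distance at least $g$. If $0<s\le1/r$, then
$$\operatorname{Var}e^{-sK(I)}\le4s^2r\,\mathbb EK(I)+7k\alpha(g).$$

*Proof.* Since $D_j\le r$, we have $e^{sD_j}-1\le2sD_j$ and $\sum_jD_j^2\le rK^*$. Using (3), the bound $ye^{-2y}\le1-e^{-y}$, and Lemma 5 in turn,
$$\operatorname{Var}e^{-sK^*}\le4s^2r\,\mathbb E[K^*e^{-2sK^*}]\le4sr\,\mathbb E[1-e^{-sK^*}]\le4sr\big(s\,\mathbb EK(I)+k\alpha(g)\big).$$
By Lemma 5 at $s$ and $2s$, the variances of $e^{-sK(I)}$ and $e^{-sK^*}$ differ by at most $3k\alpha(g)$. ∎

### Part 1

Write $\Phi=\Phi(n)$. The function $\Psi$ is regularly varying of index $1/\beta$, and $\Psi(\Phi)=n$. In particular, (R) implies strong mixing. By Theorem 1 it suffices to verify the two conditions of Lemma 7.

*Variance.* Fix $\delta\in(0,1/2)$ and take $n$ large. Put $r=\lceil\delta\Phi\rceil$ and $g=\lceil\delta^2\Phi\rceil$. Delete from $[1,n]$ the integers in $g$ cyclically consecutive residue classes modulo $r$.

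A label can be lost only if its first occurrence is deleted. Averaging over the $r$ choices of classes, we find a deterministic choice whose remaining set $I$ satisfies
$$\mathbb E[K_n-K(I)]\le(g/r)\Phi.$$
Hence $\mathbb E(e^{-K(I)/\Phi}-e^{-K_n/\Phi})^2\le g/r$.

The set $I$ consists of at most $3n/r$ intervals, each with at most $r$ points, at mutual distance at least $g$. Lemma 9 with $s=1/\Phi$ gives
$$\operatorname{Var}e^{-K_n/\Phi}\le\frac{2g}r+\frac{8r}\Phi+42\,\frac nr\,\alpha(g).$$
The last term tends to $0$ by (R), since $\Psi(g)\sim\delta^{2/\beta}n$. So the upper limit is at most $10\delta$, and $\delta$ is arbitrary.

*Uniform integrability.* Fix $\theta\in(\beta,1)$ and $\theta'\in(1,\theta/\beta)$. For $y\ge1$ with $2y\Phi<n$, put $r=\lfloor y^\theta\Phi\rfloor$ and $s=1/(y\Phi)$. Cut $[1,n]$ into consecutive blocks of $r$ points, the last possibly shorter. Let $I$ be the union of the odd blocks or of the even blocks. Lemma 9 with $g=r$ gives
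$$\mathbb E(1-e^{-sK(I)})^2\le(s\Phi)^2+4s^2r\Phi+14\,\frac nr\,\alpha(r).$$
By (R) and Potter's bounds, for large $n$ and uniformly in $y$,
$$\frac nr\,\alpha(r)\le C\,\frac{\Psi(\Phi)}{\Psi(r)}\le C'y^{-\theta'}.$$
If $K_n>2y\Phi$, then $sK(I)>1$ for one of the two choices of $I$. Therefore
$$\mathbb P(K_n>2y\Phi)\le C''\big(y^{\theta-2}+y^{-\theta'}\big).$$
This also holds trivially when $2y\Phi\ge n$. The bound is integrable on $[1,\infty)$, which proves uniform integrability. ∎

### Part 2

Renewal chains are a classical source of counterexamples under mixing, going back to Davydov. Put $\gamma=1/\beta$. Let $Y$ move from $\ell\ge1$ to $\ell+1$ with probability $(\ell/(\ell+1))^\gamma$, and otherwise reset to $1$. Its stationary law is $p_\ell=\ell^{-\gamma}/\zeta(\gamma)$, so $\nu(n)\sim(n/\zeta(\gamma))^\beta$.

*Mixing rate.* Start a second copy $Y'$ at time $0$ from an independent stationary state, and drive both chains by the same uniform variables afterwards. Then $Y'$ is independent of $(Y_i)_{i\le0}$.

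The probability of moving up increases with $\ell$. So when the larger chain resets, both do, and they agree from then on. If they have not met by time $m$, the larger one has not reset and exceeds $m$. Thus
$$\alpha(m)\le\mathbb P(Y_m\ne Y'_m)\le2\,\mathbb P(Y_0>m)=O(m^{1-\gamma}).$$

*Number of labels.* From time $1$, the path consists of an initial stretch of length $T_0$ before its first visit to $1$, followed by i.i.d. runs $1,2,\dots,T_j$. Here $\mathbb P(T_j\ge\ell)=\ell^{-\gamma}$ for $j\ge1$, and $\mathbb P(T_0\ge m)=\mathbb P(Y_m>m)=O(m^{1-\gamma})$.

The number $N_n$ of runs completed by time $n$ satisfies $N_n/n\to1/\zeta(\gamma)$ a.s., and
$$\max_{1\le j\le N_n}T_j\ \le\ K_n\ \le\ (T_0\wedge n)+\max_{1\le j\le N_n+1}T_j.$$
Consequently $K_n/\nu(n)\Rightarrow W$, where $\mathbb P(W\le w)=e^{-w^{-\gamma}}$.

Since $\max(0,2-\gamma)<\beta$, we have $\mathbb E(T_0\wedge n)=o(n^\beta)$. Also $\mathbb P(\max_{1\le j\le n+1}T_j>xn^\beta)\le2x^{-\gamma}$. So $K_n/\nu(n)$ is uniformly integrable, and $\Phi(n)/\nu(n)\to\mathbb EW=\Gamma(1-\beta)$.

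As $W$ is nondegenerate, (a) fails for every $(a_n)$. By Theorem 1, so do (b)–(d). ∎

## 7. Proof of Theorem 4

### Part 1

*Step 1: labels seen once are equidistributed.* Let $H_n(t)$ count the labels that occur exactly once in $[1,n]$, at a time at most $nt$. The one-point subsets of $[0,t]$ form a closed subset of $\mathcal K$ of $\mu_\beta$-mass $\beta t$. So (b) gives $H_n(t)/a_n\le\beta t+o_P(1)$. Likewise $(H_n-H_n(t))/a_n\le\beta(1-t)+o_P(1)$.

Since $H_n/a_n\to\beta$, it follows that $H_n(t)/a_n\to\beta t$ in probability. By monotonicity this holds uniformly in $t$.

*Step 2: double visits.* Let $C,B\subset[0,1]$ be disjoint intervals of lengths $h,b>0$. We claim that, in probability,
$$\eta_n\{R:\#(R\cap C)\ge2,\ R\cap B=\emptyset\}\to(b+h)^\beta-b^\beta-\beta h(b+h)^{\beta-1}\le h^2b^{\beta-2}.\tag{6}$$

Let $K'(I,I')$ count the labels occurring at least twice in $I$ or at least once in $I'$. Put $u=\#I_n(C)$ and $v=\#I_n(B)$. Then
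$$K'([1,u],[u+1,u+v])=K_{u+v}-H_{u+v}\Big(\frac u{u+v}\Big).$$
After division by $a_n$, this tends to $(b+h)^\beta-\beta h(b+h)^{\beta-1}$ by Step 1.

Deleting the $g$ points of $I'$ nearest to $I$ changes $K'(I,I')$ by at most $g$. After this deletion Lemma 5 applies, with $V_1$ the set of labels seen at least twice in $I$ and $V_2=Y(I')$. The decoupled law depends only on the two lengths. As in the proof of (4), $K'(I_n(C),I_n(B))/a_n$ therefore has the same limit. Subtracting $K(I_n(B))/a_n\to b^\beta$ gives the limit in (6). The inequality follows from the mean value theorem.

*Step 3: no collisions.* Partition $[0,1]$ into $m$ equal coarse cells, and subdivide these into $m^4$ equal fine cells in total. Let $\mathcal D_m$ consist of the sets having at least two points in some fine cell.

A set in $\mathcal D_m$ either meets every coarse cell, or is counted in (6) for some coarse cell $B$ and some fine cell $C$ disjoint from it. There are at most $m^5$ such pairs, so
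$$\eta_n(\mathcal D_m)\le\mathbb P(Q\ge m)+m^5\,m^{-8}\,m^{2-\beta}+o_P(1)\le\mathbb P(Q\ge m)+\frac1m+o_P(1).$$
Also $\mu_\beta(\mathcal D_m)\to0$, because $\mu_\beta$ is carried by finite sets.

Outside $\mathcal D_m$, the counts $\#(R\cap C_j)$ are determined by the pattern of $R$ in the common refinement of $(C_j)$ and the fine cells. Pattern masses converge by (4), which for $\beta>0$ also holds trivially when $|A|=0$. Letting $n\to\infty$ and then $m\to\infty$ proves part 1.

### Part 2

Take open intervals $A_j$ and numbers $x_j>0$, and put $f=\max_j\mathbf 1_{A_j}/x_j$. For finite $R$ let $W_R=\max_{t\in R}f(t)Z'_t$, where the $Z'_t$ are fresh independent copies of $Z_1$. Put
$$h_n(R)=a_n\mathbb P(\varepsilon_\ell W_R>c_n),\qquad h(R)=\mathbb EW_R^\kappa.$$
Given $Y$, the probability that the empirical sup-measure is at most $x_j$ on $A_j$ for every $j$ equals
$$\prod_{\ell\in Y([1,n])}\big(1-h_n(R_{n,\ell})/a_n\big).\tag{7}$$
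The corresponding probability for the claimed limit is $e^{-\mu_\beta(h)}$.

Choose $\kappa'\in(\kappa,\beta q)$ and put $\rho=\kappa'/q<\beta$. Potter's bounds and $a_n=O(c_n^{\kappa'})$ give
$$a_n(1-F(c_n/w))\le C(1+w^{\kappa'})\quad\text{for all }w>0\text{ and large }n.$$
Moreover $\mathbb EW_R^{\kappa'}\le(\mathbb EW_R^q)^\rho\le C(\#R)^\rho$. So $h_n(R)\to h(R)$ by dominated convergence, and both are at most $C(\#R)^\rho$.

Both functions depend only on the numbers of points of $R$ in the intervals where $f$ is constant. Part 1 thus gives, for each $L$,
$$\int_{\#R\le L}h_n\,d\eta_n\to\int_{\#R\le L}h\,d\mu_\beta\quad\text{in probability.}$$

To control large sets, take $\rho'\in(\rho,\beta)$. By Jensen's inequality and integrality of $\#R_{n,\ell}$,
$$\mathbb E\int(\#R)^{\rho'}d\eta_n\le\frac1{a_n}\sum_\ell\min\{np_\ell,(np_\ell)^{\rho'}\}.$$
For $j\in\mathbb Z$ and $\delta>0$, the number of labels with $2^j\le np_\ell<2^{j+1}$ is at most $\nu(n2^{-j})\le C_\delta a_n2^{-j\beta+\delta|j|}$. Choosing $\delta<\min(\beta-\rho',1-\beta)$ shows that the right side above is bounded. Hence
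$$\mathbb E\int_{\#R>L}h_n\,d\eta_n=O(L^{\rho-\rho'})$$
uniformly in large $n$. Also $\mu_\beta(h)\le C\,\mathbb EQ^\rho<\infty$, since $\mathbb P(Q>k)=O(k^{-\beta})$.

It follows that, in probability, the sum of the terms $h_n(R_{n,\ell})/a_n$ tends to $\mu_\beta(h)$ and their maximum tends to $0$. So (7) tends to $e^{-\mu_\beta(h)}$ in probability. Taking expectations completes the proof. ∎

## 8. Two examples

**Continued fractions.** Under the Gauss measure, the continued fraction digits are stationary and $\phi$-mixing, with $\nu(n)=O(\sqrt n)$. Wu and Xie [10] proved that $K_n\sim\sqrt{\pi n/\log2}$ and $H_n/K_n\to1/2$ a.s. So Theorems 1 and 4 apply with $\beta=1/2$.

**Ergodicity is not enough in Theorem 1.** Fix $\beta\in(0,1)$ and let $m_\ell$ be the $\lceil\ell^{1/\beta}\rceil$th prime. Let $O_\ell$ be independent uniform residue classes modulo $m_\ell$. Put $Y_i=\max\{\ell:i\in O_\ell\}$, with $\max\emptyset=0$. This is a.s. finite because $\sum1/m_\ell<\infty$. The sequence is a factor of the ergodic rotation of $\prod_\ell\mathbb Z/m_\ell\mathbb Z$ by $(1,1,\dots)$.

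By the prime number theorem, $N(x)=\#\{\ell:m_\ell\le x\}$ is regularly varying of index $\beta$. By Karamata's theorem,
$$a_n:=\sum_\ell\min(1,n/m_\ell)\sim N(n)/(1-\beta).$$
Let $\tilde K(I)=\#\{\ell:O_\ell\cap I\ne\emptyset\}$, a sum of independent indicators. The first point of $O_\ell\cap I$ is taken by a larger label with probability at most $\sum_{j>\ell}1/m_j$, which tends to $0$. So $\mathbb E|K(I)-\tilde K(I)|=o(a_n)$ uniformly over $I\subset[1,n]$. Since $\tilde K([1,n])$ has mean $a_n$ and variance at most $a_n$, (a) holds.

Now let $I=I_n([0,\frac14]\cup[\frac12,\frac34])$. Each $O_\ell$ meets $I$ with probability at most $\min(1,\#I/m_\ell)$, and these bounds sum to $a_{\#I}\sim2^{-\beta}a_n$. When $0.5n<m_\ell\le0.6n$, the bound is at least $5/6-o(1)$. The true probability is then at most $7/12+o(1)$, because the classes of the integers in $(n/4,n/2)$ miss $I$.

The number of such labels is of order $a_n$, so $\limsup\mathbb EK(I)/a_n<2^{-\beta}$. Thus (4) fails. The implications (b)⇒(c)⇒(d)⇒(4) did not use mixing, so (b), (c) and (d) all fail.

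## References

1. O. Durieu, Y. Wang, A family of random sup-measures with long-range dependence, *Electron. J. Probab.* 23 (2018).
2. O. Durieu, Y. Wang, Phase transition for extremes of a stochastic model with long-range dependence and multiplicative noise, *Stochastic Process. Appl.* 143 (2022).
3. Y. Wang, Choquet random sup-measures with aggregations, *Extremes* 25 (2022).
4. B. Franke, T. Saigo, The extremes of random walks in random sceneries, *Adv. Appl. Probab.* 41 (2009).
5. S. Karlin, Central limit theorems for certain infinite urn schemes, *J. Math. Mech.* 17 (1967).
6. A. Gnedin, B. Hansen, J. Pitman, Notes on the occupancy problem with infinitely many boxes, *Probab. Surv.* 4 (2007).
7. N. Bingham, C. Goldie, J. Teugels, *Regular Variation*, Cambridge, 1987.
8. G. O'Brien, P. Torfs, W. Vervaat, Stationary self-similar extremal processes, *Probab. Theory Related Fields* 87 (1990).
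9. S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford, 2013.
10. J. Wu, J.-S. Xie, Range-renewal structure in continued fractions, *Ergodic Theory Dynam. Systems* 37 (2017).
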